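\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
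\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\FEt}{\text{\upshape F\'Et}}
\newcommand{\Tors}{\mathbf{Tors}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\ov}{\overline}

\title[Purity beyond Noetherian bases]{Purity for covers, flat cohomology and Brauer groups beyond Noetherian bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Liu proved Zariski--Nagata purity for smooth schemes over Pr\"ufer rings. We extend their theorem in two directions. First, we prove purity for finite \'etale covers and for finite locally free torsors on all regular schemes of finite type over Pr\"ufer rings, which settles the case of regular fibres that they left open, and on all coherent regular schemes of prime characteristic. Second, for smooth schemes and for families of complete intersections over Pr\"ufer rings, we prove purity for flat cohomology in the full range of degrees known in the Noetherian case. We deduce purity for the Brauer group of smooth schemes over Pr\"ufer rings. The first result rests on a criterion: a torsor extends as soon as its algebra of functions has a finite free resolution. We show that this criterion is false for general $\bQ$-algebras.
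\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Purity and coherent regular rings}
Many objects on a regular Noetherian scheme extend across closed subsets of codimension at least two. This is so for finite \'etale covers \cite{Zar58,Nag59,Aus62}, for torsors under finite flat groups \cite{MB85,Mar16}, and for Brauer classes \cite{Ces19}. In larger codimension, flat cohomology classes of higher degree extend as well, by the theorem of \v{C}esnavi\v{c}ius and Scholze \cite{CS24}.

Following Bertin \cite{Ber72}, one calls a coherent local ring \emph{regular} when its finitely generated ideals have finite projective dimension. A scheme is \emph{regular} if it is locally coherent and its local rings are regular. Smooth schemes over valuation rings are the basic non-Noetherian examples; see \cite[\S11.4]{GR18} and the recent study \cite{Lyu26}.

For smooth schemes over Pr\"ufer bases, Guo and Liu proved purity for finite locally free torsors and for finite \'etale covers \cite[Theorems 6.2.1 and 6.2.2]{GL}. They expected regular fibres to suffice, but their flatness criterion requires smoothness. For groups of multiplicative type they obtained bijectivity in degrees $\le1$ and injectivity in degree $2$ \cite[Theorem 7.2.6]{GL}, and applied this to the Grothendieck--Serre conjecture for quasi-split groups. That conjecture has since been proved for all unramified regular local rings by Liu \cite{Liu26}. The present paper concerns the purity theorems: we remove smoothness, in prime characteristic we remove the Pr\"ufer base altogether, and we pass to higher degrees.

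\subsection{Basic setup I}\label{setup1}
Let $X$ be a scheme and $Z\subset X$ a \emph{constructible closed} subset, so that the open immersion $j\colon U:=X\setminus Z\hookrightarrow X$ is quasi-compact. For a quasi-coherent sheaf $\sF$, we put
\[
\depth_Z\sF:=\inf\{i\mid \cH^i_Z(\sF)\ne0\},\qquad \depth_ZX:=\depth_Z\sO_X .
\]
We consider three conditions on a local ring $(A,\fm)$:
\begin{enumerate}[label=(\alph*)]
\item $A$ is a localization of a flat algebra of finite type over a valuation ring;
\item $A$ has prime characteristic;
\item $A$ is unramified of mixed characteristic, that is, $p\in\fm\setminus\fm^2$ for a prime number $p$.
\end{enumerate}
A domain that is essentially of finite type over a valuation ring satisfies (a), because it is torsion-free over the image of that valuation ring. Regular local rings are domains \cite[Theorem 2.4.1]{GL}. Hence (a) holds at every point of a regular scheme that is locally of finite type over a Pr\"ufer ring.

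\subsection{Basic setup II}\label{setup2}
Suppose in addition that $X$ is flat and locally of finite type over a scheme $S$ covered by spectra of Pr\"ufer domains. For $x\in X$ with image $s\in S$, put
\[
\delta(x):=\begin{cases}\dim\sO_{X_s,x}&\text{if $s$ is a generic point of $S$,}\\ \dim\sO_{X_s,x}+1&\text{otherwise.}\end{cases}
\]
We write $\delta(Z)\ge n$ if $\delta(z)\ge n$ for all $z\in Z$. Thus $Z$ has codimension $\ge n$ in the generic fibres and $\ge n-1$ in the others. The hypothesis on $Z$ in \cite{GL} is $\delta(Z)\ge2$.

\subsection{Zariski--Nagata on regular schemes}
Our first theorem imposes no condition on fibres. In cases (b) and (c) it involves no base ring.

\begin{thm}\label{thmA}
In the setup of \S\ref{setup1}, suppose that $X$ is locally coherent, that $\depth_ZX\ge2$, and that $\sO_{X,z}$ is regular for every $z\in Z$.
\begin{enumerate}[label={\upshape(\roman*)}]
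\item If each $\sO_{X,z}$ with $z\in Z$ satisfies \textup{(a)} or \textup{(b)}, then for every finite locally free $X$-group $G$, restriction is an equivalence
\[
\Tors(X,G)\isoto\Tors(U,G).
\]
\item If each $\sO_{X,z}$ with $z\in Z$ satisfies \textup{(a)}, \textup{(b)} or \textup{(c)}, then restriction is an equivalence
\[
\FEt_X\isoto\FEt_U .
\]
\end{enumerate}
\end{thm}

In particular, both equivalences hold in the setup of \S\ref{setup2} when the fibres are regular and $\delta(Z)\ge2$ (Corollary \ref{regfib}). This is the statement anticipated in \cite[\S6.2]{GL}.

\subsection{Purity in higher degrees}
Our second theorem is the Pr\"ufer counterpart of \cite[Theorem 1.1.1]{CS24} and \cite[Theorem 1.1]{Ces19}, with the same ranges of degrees.

\begin{thm}\label{thmB}
In the setup of \S\ref{setup2}, suppose that the fibres of $X$ are local complete intersections and that $\delta(Z)\ge n\ge1$. Let $G$ be a commutative, finite, locally free $X$-group.
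\begin{enumerate}[label={\upshape(\roman*)}]
\item We have $H^i_Z(X,G)=0$ for $i<n$. If $n\ge3$, then also $\FEt_X\isoto\FEt_U$.
\item If $X$ is $S$-smooth, then $H^i_Z(X,G)=0$ for $i\le n$.
\item If $X$ is $S$-smooth and $n\ge2$, then $H^i_Z(X,T)=0$ for $i\le3$ and every $X$-torus $T$. In particular,
\[
H^2(X,\bG_m)\isoto H^2(U,\bG_m)\qquad\text{and}\qquad H^3(X,\bG_m)\hookrightarrow H^3(U,\bG_m).
\]
\end{enumerate}
\end{thm}

The valuation rings of $S$ may have any rank and any characteristic, and the order of $G$ need not be invertible.

\subsection{A criterion for extension}
Kantorovitz \cite{Kan99} proved that a finite extension of Noetherian normal domains is \'etale if it is unramified in codimension one and has finite projective dimension. Theorem \ref{thmA} comes from a non-Noetherian form of this result. It is natural to hope that such a form holds over every ring, since this would give purity for all regular schemes. It does not.

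\begin{thm}\label{thmC}
\hfill
\begin{enumerate}[label={\upshape(\roman*)}]
\item In the setup of \S\ref{setup1}, suppose that $\depth_ZX\ge2$ and that each $\sO_{X,z}$ with $z\in Z$ satisfies \textup{(a)} or \textup{(b)}. Let $G$ be a finite locally free $X$-group. A $G$-torsor $P$ over $U$ extends to $X$ if and only if $j_*\sO_P$ is finitely presented and its stalks have finite free resolutions.
\item There are a normal domain $A$ containing $\bC$, a constructible closed subset $Z\subset\Spec A$ with $\depth_Z\Spec A\ge3$, and a torsor $P$ over the complement of $Z$ under the alternating group $\mathfrak A_6$, such that the $A$-module $\Gamma(P,\sO_P)$ has a finite free resolution of length one but is not flat.
\end{enumerate}
\end{thm}

\subsection{What remains open}
We neither prove nor disprove Zariski--Nagata purity for all regular schemes: the ring in Theorem \ref{thmC}(ii) is not claimed to be regular, or even coherent. Corollary \ref{remaining} reduces the question to regular local rings of characteristic zero and depth $\ge3$ with $\fm=\fm^2$. Theorem \ref{thmC}(ii) shows that a proof in that case must use more than the finite projective dimension of the cover. Also, we prove parts (ii) and (iii) of Theorem \ref{thmB} only for smooth $X$, and not for all $X$ with regular fibres.

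\subsection{Methods}
The idea of deducing purity from the New Intersection Theorem is due to Kantorovitz. In \S\ref{sec-int} we prove the version of that theorem that we need. In case (a) we construct a Noetherian test ring of large enough dimension, and in case (b) we adapt the Frobenius argument of Peskine--Szpiro \cite{PS74} and Roberts \cite{Rob76}. Case (c) follows from case (b) by a Lefschetz argument in the manner of \cite[Expos\'e X]{SGA2}.

For Theorem \ref{thmB} we pass from a valuation ring $V$ to one, $\ov V$, with algebraically closed fraction field. There, de Jong's alterations reduce the problem to the Noetherian theorems. As in \cite[\S2]{Ces19}, we then descend along finite flat covers. The rings $\ov V\otimes_V\dots\otimes_V\ov V$ appear in this descent, and the key step is a d\'evissage, Proposition \ref{devissage}, that treats \emph{all} finite flat $\ov V$-algebras, whether or not they are complete intersections.

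The example in Appendix \ref{app} is built by killing cohomology classes one generation at a time, as in Hochster's modifications \cite{Hoc75} and in the generic resolutions of Bruns \cite{Bru84} and Pragacz--Weyman \cite{PW90}. A grading, computed with Bott's theorem, keeps the construction from collapsing.

\subsection{Notations and conventions}
Rings are commutative and unital, and $\kappa(\fp)$ is the residue field at a prime $\fp$. Torsors and cohomology are taken for the fppf topology, which gives \'etale cohomology for smooth coefficients \cite[Th\'eor\`eme 11.7]{Gro68}. We identify a scheme affine over $U$ with its sheaf of algebras. A \emph{finite free resolution} is a bounded resolution by finite free modules. We work with schemes; Corollary \ref{regfib} and Theorem \ref{thmB} carry over to algebraic spaces by \'etale descent.

\section{Depths and extensions of vector bundles}

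\subsection{Depths}\label{depths}
If $X=\Spec A$ and $Z=V(I)$ with $I=(f_1,\dots,f_r)$, then the local cohomology $H^i_I(M)$ of an $A$-module $M$ is computed by the \v{C}ech complex
\[
\textstyle M\to\bigoplus_iM_{f_i}\to\dots\to M_{f_1\cdots f_r}.
\]
Hence depth does not drop under flat base change, nor when $Z$ is replaced by a smaller constructible closed subset.

Suppose that $(A,\fm)$ is local and $\sqrt I=\fm$; such an $I$ exists exactly when the punctured spectrum is quasi-compact. We then write $\depth M$ for the depth along $\fm$. We have $\depth A\le r$, because the \v{C}ech complex of $A$ is not exact after tensoring with $A/\fm$. If $M\ne0$ has a finite free resolution, the Auslander--Buchsbaum formula \cite[Theorem A.7]{GL} states that
\begin{equation}\label{AB}
\operatorname{proj.dim}M+\depth M=\depth A .
\end{equation}
Over a regular local ring, every finitely presented module has a finite free resolution, by induction on the number of generators.

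\subsection{Extension of sections}\label{hartogs}
If $\depth_ZX\ge2$, then $\sO_X=j_*\sO_U$. So every section over $U$ of an $X$-affine scheme extends uniquely to $X$. In particular, locally constant functions extend, and restriction to $U$ is fully faithful on vector bundles, on finite \'etale covers, and on torsors under finite locally free groups. A map of vector bundles that is invertible over $U$ is invertible. The same statements hold on every open subscheme of $X$.

\begin{lemma}\label{push}
Suppose that $\depth_ZX\ge2$. Let $\sE$ be a vector bundle on $U$ and put $\sM:=j_*\sE$, so that $\depth_Z\sM\ge2$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $X$ is locally coherent, then $\sM$ is locally the kernel of a map of finite free modules. In particular, it is finitely presented.
\item If $\sM$ is finitely presented, then the locus where it is not locally free is a constructible closed subset of $Z$.
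\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and that $\sE$ has constant rank $r$. For (i), extend $\sE^\vee$ to a finitely presented sheaf $\sF$ on $X$ \cite[Tag 0G41]{SP}. Dualizing a presentation exhibits $\sF^\vee$ as the kernel of a map of finite free modules. As $j_*j^*$ is left exact and fixes $\sO_X$, we get $\sF^\vee=j_*j^*\sF^\vee=\sM$. For (ii), the Fitting ideal $\mathrm{Fit}_{r-1}(\sM)$ vanishes on $U$, hence on $X$. So the locus in question is cut out by the finitely generated ideal $\mathrm{Fit}_r(\sM)$.
\end{proof}

\begin{lemma}\label{annihilate}
Let $I$ be a finitely generated ideal of a ring $A$, and let $M$ be a finitely presented $A$-module that is locally free away from $V(I)$. Then a power of $I$ kills $H^i_I(M)$ for all $i<\depth_{V(I)}\Spec A$.
\end{lemma}

\begin{proof}
For $f\in I$, the module $M_f$ is a direct summand of a finite free $A_f$-module. Clearing denominators gives maps $M\to A^r\to M$ whose composite is a power of $f$. Apply $H^i_I$, and let $f$ run over generators of $I$.
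\end{proof}

\subsection{Schemes over Pr\"ufer bases}\label{prufer}
In the setup of \S\ref{setup2}, the scheme $X$ is locally coherent and locally of finite presentation over $S$. If the fibres are regular, then every finitely presented $\sO_{X,x}$-module has projective dimension $\le\delta(x)$, so $X$ is regular. These facts are \cite[Lemma 3.2.1]{GL}, together with the Noetherian theory on the generic fibres.

\begin{lemma}\label{depthdelta}
In the setup of \S\ref{setup2}, if the fibres are Cohen--Macaulay and $\delta(Z)\ge n\ge1$, then $\depth_ZX\ge n$.
\end{lemma}

\begin{proof}
Let $z\in Z$ lie over $s\in S$. Put $A:=\sO_{X,z}$, $V:=\sO_{S,s}$ and $K:=\Frac V$, and let $I\subset A$ be a finitely generated ideal defining $Z$. The image of $I$ in $A/\fm_VA$ has height $\ge n-1$, so some $f_1,\dots,f_{n-1}\in I$ form a regular sequence there. By \cite[11.3.8]{EGAIV}, they form a regular sequence in $A$ and $A':=A/(f_1,\dots,f_{n-1})$ is $V$-flat. The ring $A'_K$ is Cohen--Macaulay, and its primes containing $I$ have height $\ge1$. So $H^0_I(A')\subset H^0_I(A'_K)=0$. The long exact sequences for the $f_i$ now give $H^i_I(A)=0$ for $i<n$.
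\end{proof}

\section{An intersection theorem over non-Noetherian rings}\label{sec-int}

\subsection{Supports of complexes}\label{NIT}
The \emph{support} of a bounded complex $C$ of finite free modules is the set of primes $\fp$ for which $C\otimes\kappa(\fp)$, or equivalently $C_\fp$, is not exact. It is constructible closed and compatible with base change.

We use the New Intersection Theorem \cite{PS74,Rob87}: if a complex $0\to F_s\to\dots\to F_0\to0$ of finite free modules over a Noetherian local ring $R$ has support exactly the closed point, then $s\ge\dim R$.

\begin{prop}\label{intersection}
Let $(A,\fm)$ be a local ring satisfying \textup{(a)} or \textup{(b)}. Suppose that $\fm=\sqrt I$ for a finitely generated ideal $I$ and that $d:=\depth A\ge1$. Let $B$ be an $A$-algebra that is finitely presented as a module, is locally free of positive rank over the punctured spectrum, and has $H^0_I(B)=0$. If
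\[
C=(0\to C_{d-1}\to\dots\to C_0\to0)
\]
is a complex of finite free $B$-modules with support in $V(IB)$, then $C\otimes_B\kappa(\fn)$ is exact for some maximal ideal $\fn\subset B$.
\end{prop}

\begin{proof}
The map $\Spec B\to\Spec A$ is finite and surjective, and $V(IB)$ is the set of maximal ideals of $B$. Suppose for contradiction that the support of $C$ is all of $V(IB)$.

\smallskip\noindent\textbf{Case (a).}
Let $V$ be the valuation ring in (a). After localizing $V$, we may assume that $V\to A$ is local. Choose $f_1,\dots,f_e\in A$ that lift a system of parameters of the Noetherian ring $A/\fm_VA$. If $V$ is a field, put $\mathbf x:=(f_1,\dots,f_e)$. Otherwise, since $I$ is finitely generated, a power of $I$ lies in $(t,f_1,\dots,f_e)$ for some nonzero $t\in\fm_V$, and we put $\mathbf x:=(t,f_1,\dots,f_e)$. Let $r$ be the length of the sequence $\mathbf x$. In both cases $\fm=\sqrt{(\mathbf x)}$, so $d\le r$ by \S\ref{depths}.

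Write $V$ as the filtered union of the localizations $V_\lambda$ of its finitely generated subrings at the primes below $\fm_V$. By \S\ref{prufer} and \cite[11.2.6]{EGAIV}, we have $A=\varinjlim A_\lambda$ with local transition maps. Here $A_\lambda$ is a flat, local $V_\lambda$-algebra essentially of finite type, and $A$ is a localization of $A_\lambda\otimes_{V_\lambda}V$. By \cite[\S8]{EGAIV}, for large $\lambda$ the sequence $\mathbf x$, the algebra $B$ and the complex $C$ descend to $A_\lambda$ in such a way that
\begin{itemize}
\item $t\in V_\lambda$, when $V$ is not a field;
\item $\Spec B_\lambda\to\Spec A_\lambda$ is finite and surjective; and
\item the support of $C_\lambda$ is $V(\mathbf xB_\lambda)$.
\end{itemize}

The map $A_\lambda/\fm_{V_\lambda}A_\lambda\to A/\fm_VA$ is a flat local map of Noetherian rings, and the $f_i$ form a system of parameters of the target. So its closed fibre has dimension zero, and the $f_i$ also form a system of parameters of the source.

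If $V$ is a field, put $J:=0$. Otherwise, extend $t$ to a system of parameters of the domain $V_\lambda$, and let $J$ be generated by the added elements. By the dimension formula for flat maps, $A_\lambda/JA_\lambda$ has dimension $r$, with system of parameters $\mathbf x$. By finiteness and surjectivity, $B_\lambda/JB_\lambda$ has a local ring $R$ of dimension $r$ at some maximal ideal. The support of $C_\lambda\otimes R$ is exactly the closed point. The New Intersection Theorem gives $d-1\ge r$, a contradiction.

\smallskip\noindent\textbf{Case (b).}
Let $R$ be the localization of $B$ at a maximal ideal, and let $p$ be its characteristic. By Lemma \ref{annihilate}, there is an $N$ with $I^NH^i_I(R)=0$ for all $i<d$.

Splitting off contractible summands from $C\otimes_BR$ leaves a nonzero complex $D$ whose differentials have entries in $\fm_R=\sqrt{IR}$. Let $D_s$ be its nonzero term of lowest degree, and let $\fa\subset\fm_R$ be generated by the entries of $D_{s+1}\to D_s$. For a power $q$ of $p$, let $D^{(q)}$ be the base change of $D$ along the $q$-th power map. Its support is still $V(IR)$, so
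\[
D^{(q)}\simeq D^{(q)}\otimes_RR\Gamma_I(R).
\]
Hence $H_s(D^{(q)})$ has a filtration whose graded pieces are subquotients of the modules $D^{(q)}_{s+i}\otimes_RH^i_I(R)$ with $0\le i\le d-1$. It is therefore killed by $I^{Nd}$, for every $q$.

On the other hand, $H_s(D^{(q)})$ surjects onto $R/\fa^q$. As $\fa$ is finitely generated, $\fa^q\subset I^{Nd+1}R$ for large $q$. So $I^{Nd}R=I^{Nd+1}R$, and $I^{Nd}R=0$ by Nakayama's lemma. This contradicts $H^0_I(R)=0$.
\end{proof}

\section{Purity for finite locally free torsors and finite \'etale covers}

\subsection{Proof of Theorem \ref{thmC}(i)}
Put $\sB:=j_*\sO_P$. If $P$ extends, then $\sB$ is the algebra of the extension by \S\ref{hartogs}, so it is locally free.

Conversely, suppose that $\sB$ is finitely presented and that its stalks have finite free resolutions. By the projection formula, the action on $P$ induces a coaction $\rho\colon\sB\to\sB\otimes\sO_G$. Consider
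\[
\gamma\colon\sB\otimes\sB\to\sB\otimes\sO_G,\qquad b\otimes b'\mapsto(b\otimes1)\rho(b').
\]
It is linear over the first factor $\sB$ and invertible over $U$. Let $Z'\subset Z$ be the locus where $\sB$ is not locally free. By \S\ref{hartogs}, $\gamma$ is invertible over $X\setminus Z'$, and there the rank of $\sB$ equals that of $\sO_G$. So $\Spec\sB$ is a $G$-torsor over $X\setminus Z'$, and it remains to show that $Z'=\emptyset$.

Otherwise, let $z$ be a generic point of $Z'$, and put $A:=\sO_{X,z}$ and $B:=\sB_z$. By Lemma \ref{push}(ii), the maximal ideal $\fm$ of $A$ is the radical of a finitely generated ideal. By \S\ref{depths}, both $d:=\depth A$ and $\depth B$ are $\ge2$. By \eqref{AB}, $B$ has a finite free resolution $F_\bullet$ of length $\le d-2$. Let $C$ be the cone of
\[
B\otimes_AF_\bullet\to B\otimes_AB\xrightarrow{\ \gamma\ }B\otimes_A\sO_{G,z}.
\]
It is a complex of finite free $B$-modules in homological degrees $0,\dots,d-1$. It is exact over the punctured spectrum of $A$, where $B$ is locally free and $\gamma$ is invertible.

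By Proposition \ref{intersection}, $C\otimes_B\kappa(\fn)$ is exact for some maximal ideal $\fn\subset B$. So $\kappa(\fn)\otimes_AF_\bullet$ has homology only in degree zero. As $\kappa(\fn)$ is a field extension of $A/\fm$, we get $\Tor_1^A(A/\fm,B)=0$. The finitely presented module $B$ is then free, contrary to $z\in Z'$. \qed

\subsection{Proof of Theorem \ref{thmA}(i)}
Full faithfulness holds by \S\ref{hartogs}. For a torsor $P$ over $U$, the sheaf $j_*\sO_P$ is finitely presented by Lemma \ref{push}(i). Its stalks have finite free resolutions: over $U$ they are free, and at the points of $Z$ the local rings are regular. So Theorem \ref{thmC}(i) applies. \qed

\subsection{Pure local rings}\label{pure}
Let $A$ be a local ring with quasi-compact punctured spectrum $U_A$ and $\depth A\ge2$. We call $A$ \emph{pure} if every finite \'etale cover of $U_A$ extends to $\Spec A$.

In the setup of \S\ref{setup1}, suppose that $X$ is locally coherent and $\depth_ZX\ge2$. For a finite \'etale cover $Y\to U$, the algebra $\sB:=j_*\sO_Y$ is finitely presented. It is \'etale wherever it is locally free, because its trace form is nondegenerate there by \S\ref{hartogs}. Let $z$ be a generic point of the locus where $\sB$ is not locally free. The ring $\sO_{X,z}$ has quasi-compact punctured spectrum and depth $\ge2$, and $\sB_z$ has depth $\ge2$, so $\sB_z$ is the algebra of functions of a finite \'etale cover of that punctured spectrum. Hence $\sO_{X,z}$ is not pure.

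Consequently, $\FEt_X\isoto\FEt_U$ holds as soon as every $\sO_{X,z}$ with $z\in Z$ and with quasi-compact punctured spectrum is pure. Note also that a regular local ring of depth $2$ is pure, because $\sB_z$ is then free by \eqref{AB}.

\begin{prop}\label{lefschetz}
Let $(A,\fm)$ be a regular local ring with quasi-compact punctured spectrum and $\depth A\ge3$, and let $x\in\fm\setminus\fm^2$. Then $A/x$ is regular of depth $\depth A-1$. If $A/x$ is pure, then so is $A$.
\end{prop}

\begin{proof}
As $A$ is a domain, $x$ is a nonzerodivisor, which gives the claim on depth. The ring $A/x$ is coherent. By \cite[Corollary A.8]{GL}, $A$ has finite weak dimension, so $\fm$ has finite flat dimension over $A$. Hence $\fm/x\fm$ has finite flat dimension over $A/x$. The map $A/\fm\to\fm/x\fm$ with $1\mapsto x$ is split injective, since $x\notin\fm^2$. So $A/\fm$ has finite flat dimension over $A/x$, and minimal free resolutions of finitely presented $A/x$-modules are finite. Thus $A/x$ is regular.

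Suppose that $A/x$ is pure. Let $\sE$ be a finite \'etale algebra on $U_A$ and put $B:=\Gamma(U_A,\sE)$, which is finitely presented by Lemma \ref{push}. By Lemma \ref{annihilate}, some $x^N$ kills $H^1(U_A,\sE)=H^2_\fm(B)$.

By purity, $B_1:=\Gamma(U_A,\sE/x)$ is finite \'etale over $A/x$. It lifts to a finite \'etale $A/x^{N+1}$-algebra, whose restriction to $U_A$ is $\sE/x^{N+1}$ by the invariance of \'etale covers under nilpotent thickenings. Hence
\[
\Gamma(U_A,\sE/x^{N+1})\to B_1
\]
is surjective. Its composite with the connecting map $B_1\to H^1(U_A,\sE)$ is $x^N$ times the connecting map for $\sE/x^{N+1}$, so it is zero. Therefore $B/xB=B_1$, which is free over $A/x$. As $x$ is a nonzerodivisor on $B$, we get $\Tor_1^A(A/\fm,B)=0$. So $B$ is free, and hence \'etale as in \S\ref{pure}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}(ii)}
By \S\ref{pure}, it suffices to show that a regular local ring $A$ with quasi-compact punctured spectrum and depth $\ge2$ is pure under (a), (b) or (c). A finite \'etale cover of $U_A$ has constant degree $r$, so it corresponds to a torsor under the symmetric group $\mathfrak S_r$. In cases (a) and (b), part (i) therefore applies. In case (c), we may assume that $\depth A\ge3$. Then $A/p$ is regular by Proposition \ref{lefschetz} and pure by case (b), so $A$ is pure. \qed

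\begin{cor}\label{regfib}
In the setup of \S\ref{setup2}, if the fibres are regular and $\delta(Z)\ge2$, then $\FEt_X\isoto\FEt_U$, and $\Tors(X,G)\isoto\Tors(U,G)$ for every finite locally free $X$-group $G$.
\end{cor}

\begin{proof}
Combine \S\ref{prufer} and Lemma \ref{depthdelta} with Theorem \ref{thmA}.
\end{proof}

\begin{cor}\label{remaining}
Suppose that $\FEt_X\to\FEt_U$ fails to be an equivalence for some regular $X$ with $\depth_ZX\ge2$. Then there is a regular local ring $(A,\fm)$ of characteristic zero, with quasi-compact punctured spectrum, $\depth A\ge3$ and $\fm=\fm^2$, that is not pure.
\end{cor}

\begin{proof}
By \S\ref{pure}, some regular local ring is not pure. Take one of least depth, and apply Proposition \ref{lefschetz} and Theorem \ref{thmA}(ii).
\end{proof}

\section{Flat cohomology over Pr\"ufer bases}

Throughout this section, $X$, $Z$, $G$ and $n$ are as in Theorem \ref{thmB}.

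\subsection{The Noetherian input}\label{noeth}
Let $Y$ be a Noetherian scheme, $F\subset Y$ a closed subset of codimension $\ge m$, and $G'$ a commutative, finite, flat $Y$-group. We use the following results.
\begin{enumerate}[label=(N\arabic*)]
\item If $Y$ is a local complete intersection, then $H^i_F(Y,G')=0$ for $i<m$. If $Y$ is regular and $m\ge1$, this holds for $i\le m$. See \cite[Theorem 1.1.1]{CS24} and its globalization in \cite[\S7.1]{CS24}.
\item If $Y$ is a local complete intersection and $m\ge3$, then $\FEt_Y\isoto\FEt_{Y\setminus F}$. See \cite[Expos\'e X, 3.3 and 3.4]{SGA2}.
\item If $Y$ is regular and $m\ge2$, then $H^i_F(Y,\bG_m)=0$ for $i\le3$. This is \cite[Theorem 1.1]{Ces19} combined with local factoriality.
\end{enumerate}

\subsection{Reduction to Henselian valuation rings}\label{reduce}
The B\'egueri resolution \cite[Proposition 2.2.1]{Beg80} is an exact sequence
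\[
0\to G\to L^0\to L^1\to0
\]
in which $L^0$ and $L^1$ are commutative, smooth, affine $X$-groups. So on every $X$-scheme, the cohomology of $G$ with supports in $Z$ is the \'etale cohomology of the complex $[L^0\to L^1]$. It commutes with cofiltered limits of affine $X$-schemes, as $Z$ is constructible.

By the local-to-global spectral sequence, each vanishing in Theorem \ref{thmB} follows from that of the corresponding \'etale sheaves $\cH^i_Z$. A stalk at a point over $s\in S$ is a filtered colimit of groups $H^i_Z(X',-)$, with $X'$ affine and \'etale over $X\times_S\Spec\sO^h_{S,s}$. The ring $\sO_{S,s}^h$ is a valuation ring, and the hypotheses pass to $X'$. So we may assume that
\[
\text{$X$ is affine and $S=\Spec V$ for a Henselian valuation ring $V$.}
\]
The integral closure $\ov V$ of $V$ in an algebraic closure of $\Frac V$ is then a valuation ring. It is the filtered union of its finite $V$-subalgebras $V_\mu$, which are torsion-free and hence free. The hypotheses also pass to $X_{\ov V}$.

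\begin{lemma}\label{aic}
Suppose that $\Frac V$ is algebraically closed.
\begin{enumerate}[label={\upshape(\roman*)}]
\item All the assertions of Theorem \ref{thmB} hold for $X$, with $T=\bG_m$.
\item For every nonzero $a\in V$, we have $H^i_Z(X_{V/a},G)=0$ for $i<n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall why $V$ is a filtered union of regular, finitely generated subrings $V_\lambda$. A finitely generated subring $V_0\subset V$ admits a regular alteration $S_1\to\Spec V_0$ \cite[Theorems 4.1 and 8.2]{dJ96}. The function field of $S_1$ embeds in $\Frac V$ over $V_0$, and the valuative criterion gives a map $\Spec V\to S_1$. An affine neighbourhood of the image of the closed point gives a regular subring of $V$ containing $V_0$.

For large $\lambda$, the data descend to $X_\lambda$, $Z_\lambda$, $G_\lambda$, where $X_\lambda$ is flat over $V_\lambda$ with local complete intersection fibres, and is smooth if $X$ is. Fibrewise codimension is a constructible condition \cite[9.9.1]{EGAIV}, so we may assume that $Z_\lambda$ has codimension $\ge n-1$ in every fibre. It has codimension $\ge n$ in the generic fibre, because $V_\lambda\subset V$. The dimension formula for flat maps then gives
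\[
\codim(Z_\lambda,X_\lambda)\ge n .
\]
The scheme $X_\lambda$ is a local complete intersection, and it is regular if $X$ is smooth. So (i) follows from (N1)--(N3) in the limit.

If $a\in V_\lambda$, then the base change of $X_\lambda$ to $V_\lambda/a$ is a local complete intersection, in which $Z_\lambda$ has codimension $\ge n-1$. So (ii) follows from (N1).
\end{proof}

\begin{prop}\label{devissage}
Suppose that $\Frac V$ is algebraically closed. For every finite free $V$-algebra $D$,
\[
H^i_Z(X_D,G)=0\qquad\text{for }i<n .
\]
\end{prop}

\begin{proof}
For a finite $V$-algebra $E$ and a smooth affine $X$-group $L$, let $L_E$ be the sheaf $Y\mapsto L(Y_E)$ on the small \'etale site of $X$. Finite pushforward is exact, so
\[
R\Gamma_Z(X_E,G)=R\Gamma_Z(X,[L^0_E\to L^1_E]).
\]
A surjection $E\to E'$ induces a surjection $L_E\to L_{E'}$. Indeed, on stalks this amounts to lifting a point of a smooth scheme from a quotient of a Henselian local ring.

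We argue by induction on the rank of $D$, the case of rank zero being trivial. Since $K:=\Frac V$ is algebraically closed, a minimal nonzero ideal of $D_K$ has dimension one. Let $\fa$ be its intersection with $D$. Then $D':=D/\fa$ is finite and torsion-free over $V$, so it is free, and $\fa=Ve$ is free of rank one. The algebra $D$ acts on $\fa$ through a homomorphism of $V$-algebras $\chi\colon D\to V$. Put $a:=\chi(e)$, and let $\Phi$ be the fibre of
\[
R\Gamma_Z(X_D,G)\to R\Gamma_Z(X_{D'},G).
\]
By induction, it suffices to show that $H^i(\Phi)=0$ for $i<n$. Note that $\Phi$ is the cohomology with supports of the two-term complex formed by the kernels of $L^k_D\to L^k_{D'}$ for $k=0,1$.

\smallskip\noindent\textbf{Case 1: $a=0$.}
Then $\fa^2=0$. As $X$ is $V$-flat, the kernel of $L^k_D\to L^k_{D'}$ is $\Lie L^k\otimes_V\fa$, a vector bundle on $X$. By Lemma \ref{depthdelta}, the cohomology of a vector bundle with supports in $Z$ vanishes in degrees $<n$. So does that of $\Phi$.

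\smallskip\noindent\textbf{Case 2: $a\ne0$.}
Then $\chi$ maps $\fa$ isomorphically onto $aV$, so
\[
D=D'\times_{V/a}V .
\]
This fibre product is preserved by flat base change and by the affine schemes $L^k$. So the kernel of $L^k_D\to L^k_{D'}$ equals that of $L^k_V\to L^k_{V/a}$. Thus $\Phi$ is also the fibre of
\[
R\Gamma_Z(X,G)\to R\Gamma_Z(X_{V/a},G).
\]
By Lemma \ref{aic}, the source lies in degrees $\ge n$ and the target in degrees $\ge n-1$. Hence $\Phi$ lies in degrees $\ge n$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(i) and (ii)}
We use the notation of \S\ref{reduce}. The colimit of the descent spectral sequences for the fppf covers $X_{V_\mu}\to X$ is a spectral sequence
\[
E_1^{r,i}=H^i_Z\bigl(X_{\ov V^{\otimes(r+1)}},G\bigr)\ \Longrightarrow\ H^{r+i}_Z(X,G),
\]
where the tensor powers are taken over $V$. The ring $\ov V^{\otimes(r+1)}$ is the filtered colimit of the finite free $\ov V$-algebras $\ov V\otimes_VV_\mu^{\otimes r}$. Proposition \ref{devissage}, applied to $X_{\ov V}$, gives
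\[
E_1^{r,i}=0\qquad\text{for all $r\ge0$ and $i<n$.}
\]
So $H^i_Z(X,G)=0$ for $i<n$, and $H^n_Z(X,G)$ injects into $H^n_Z(X_{\ov V},G)$. If $X$ is smooth, the latter group vanishes by Lemma \ref{aic}(i).

Finally, let $n\ge3$ and let $Y\to U$ be finite \'etale. By Lemmas \ref{depthdelta} and \ref{push}, the sheaf $j_*\sO_Y$ is finitely presented. By \S\ref{pure}, it suffices to show that it is locally free. Its formation commutes with flat base change, so we may check this for affine $X$ after base change to each ring $\ov V$ of \S\ref{reduce}. There the cover extends by Lemma \ref{aic}(i), and $j_*\sO_Y$ is the algebra of the extension by \S\ref{hartogs}. \qed

\section{Cohomology of tori and the Brauer group}

We now prove Theorem \ref{thmB}(iii). Thus $X$ is smooth and $\delta(Z)\ge n\ge2$. Tori split \'etale locally, so by \S\ref{reduce} we may assume that $T=\bG_m$, that $X$ is affine, and that $S=\Spec V$ with $V$ a Henselian valuation ring.

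\begin{lemma}\label{torsion}
The groups $H^i_Z(X,\bG_m)$ are torsion for $i\le3$, and they vanish for $i\le\min(n,3)$.
\end{lemma}

\begin{proof}
By Lemma \ref{aic}(i), a class of degree $\le3$ dies on $X_{\ov V}$, hence on some $X_{V_\mu}$. Taking the norm along $X_{V_\mu}\to X$ shows that it is killed by the rank of $V_\mu$. By the Kummer sequence, the $\ell$-torsion of $H^i_Z(X,\bG_m)$ is a quotient of $H^i_Z(X,\mu_\ell)$, for every integer $\ell\ge1$. For $i\le n$, the latter group vanishes by Theorem \ref{thmB}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(iii)}
By Lemma \ref{torsion}, it remains to show that every $\beta\in H^3_Z(X,\bG_m)$ vanishes \'etale locally on $X$. We use the classical argument in codimension two (compare \cite[Th\'eor\`eme 6.1]{Gro68}) to reduce to the case $n=3$.

Classes in $H^2(X,\bG_m)$ and $H^3(X,\bG_m)$ vanish \'etale locally, and $\beta$ is torsion. So after \'etale localization, $\beta$ is the boundary of a torsion class $\alpha\in H^2(U,\bG_m)$. Gabber's theorem \cite[Theorem 4.2.1]{CTS21} states that on a quasi-compact separated scheme with an ample line bundle, every such class comes from an Azumaya algebra. It applies to the quasi-affine scheme $U$ and gives an Azumaya algebra $\Lambda$.

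By Lemma \ref{push}(i), $j_*\Lambda$ is locally a second syzygy of a finitely presented module. By \S\ref{prufer}, it is therefore free at every point $x$ with $\delta(x)\le2$. So the constructible closed subset $Z'\subset Z$ where it is not locally free satisfies $\delta(Z')\ge3$. Over $X\setminus Z'$, the map
\[
j_*\Lambda\otimes(j_*\Lambda)^{\mathrm{op}}\to\mathscr{E}nd(j_*\Lambda)
\]
is invertible by \S\ref{hartogs}, so $j_*\Lambda$ is an Azumaya algebra there. Thus $\alpha$ extends to $X\setminus Z'$. By Lemma \ref{torsion} we have $H^3_{Z'}(X,\bG_m)=0$, so $\alpha$ extends to $X$, and $\beta=0$. \qed

\appendix
\section{A cover of finite projective dimension that is not flat}\label{app}

We prove Theorem \ref{thmC}(ii). All varieties are over $\bC$.

\subsection{Varieties of exact sequences}
Let $W$ be a vector space of dimension $m\ge4$ with a volume form. Let $Y_W$ be the variety of exact sequences
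\[
0\to\bC^m\xrightarrow{\ \psi\ }\bC^{2m}\xrightarrow{\ \phi\ }W\to0
\]
of determinant one. It is homogeneous under $\mathrm{SL}_{2m}$ and locally closed in the affine space of pairs $(\psi,\phi)$. So it is smooth, connected and quasi-affine.

The group $\mathrm{SL}(W)$ acts freely on $Y_W$ through $\phi$. Scaling $\psi$ and $\phi$ by the same factor preserves the determinant and defines a commuting action of $\bG_m$. This grades the cohomology of $\sO_{Y_W}$, with the entries of $\psi$ and $\phi$ in degree $1$.

\begin{lemma}\label{bott}
As graded representations of $\mathrm{SL}(W)$, the first two cohomology groups of $\sO_{Y_W}$ have the following form.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $H^0$ lies in degrees $\ge0$. It is $\bC$ in degree $0$, and a sum of copies of $W^\vee$ and $\bC$ in degree $1$.
\item $H^1$ lies in degrees $\ge-2$. It is a sum of copies of $W$ in degree $-2$, and a sum of copies of $W$ and $\mathfrak{sl}(W)$ in degree $-1$.
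\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon Y_W\to\mathrm{Gr}(m,\bC^{2m})$ send a sequence to the image of $\psi$. Let $\mathscr S$ and $\mathscr Q$ be the tautological subbundle and quotient. The map $\pi$ is affine. Its fibres consist of the pairs of isomorphisms $\bC^m\simeq\mathscr S$ and $\mathscr Q\simeq W$ that satisfy the determinant condition. By the Peter--Weyl decomposition,
\[
\pi_*\sO_{Y_W}=\bigoplus_{(\alpha,\beta)}S^\alpha\mathscr Q\otimes S^\beta\mathscr S\otimes(S^\alpha W)^\vee\otimes(S^\beta\bC^m)^\vee .
\]
Here $\alpha,\beta\in\bZ^m$ are nonincreasing, $S^\alpha$ and $S^\beta$ are Schur functors, and pairs are taken up to adding the same integer to all $2m$ entries. The summand indexed by $(\alpha,\beta)$ has degree $\sum\alpha_i-\sum\beta_i$.

By Bott's theorem \cite[Corollary 4.1.9]{Wey03}, the bundle $S^\alpha\mathscr Q\otimes S^\beta\mathscr S$ has nonzero $H^0$ exactly when $(\alpha;\beta)=\lambda$ for a nonincreasing $\lambda\in\bZ^{2m}$. It has nonzero $H^1$ exactly when
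\[
(\alpha;\beta)=(\lambda_1,\dots,\lambda_{m-1},\lambda_{m+1}-1;\ \lambda_m+1,\lambda_{m+2},\dots,\lambda_{2m})
\]
for such a $\lambda$. Put $l_i:=\lambda_i-\lambda_{i+1}\ge0$ for $1\le i\le2m-1$. The degree in these two cases is, respectively,
\[
\sum_i\min(i,2m-i)\,l_i\qquad\text{and}\qquad-2+(m-2)\,l_m+\sum_{i\ne m}\min(i,2m-i)\,l_i .
\]
Since $m\ge4$, only $l_1$ and $l_{2m-1}$ have coefficient $1$, and all other coefficients are $\ge2$. So the two lowest degrees come from
\[
\lambda=0,\qquad\lambda=(1,0,\dots,0),\qquad\lambda=(0,\dots,0,-1).
\]
For $H^0$, the corresponding representations $(S^\alpha W)^\vee$ are $\bC$, $W^\vee$ and $\bC$. For $H^1$, they are $W$, $\mathfrak{sl}(W)$ and $W$.
\end{proof}

\subsection{The initial cover}
The nontrivial irreducible representations $W$ of $\Gamma:=\mathfrak A_6$ have dimensions $5,5,8,8,9,10$. They are faithful and have trivial determinant, as $\Gamma$ is simple. So $\Gamma$ acts freely on $P_0:=\prod_WY_W$, where each such $W$ occurs once. The quotient $U_0:=P_0/\Gamma$ is a smooth, connected, quasi-affine variety with an action of $\bG_m$.

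By Lemma \ref{bott} and the K\"unneth formula, the part of negative degree of $H^1(P_0,\sO)$ is a sum of representations of the form
\[
W,\qquad\mathfrak{sl}(W),\qquad W\otimes W'^\vee\quad\text{with }W'\not\simeq W .
\]
By Schur's lemma, none of these has nonzero $\Gamma$-invariants. Since $H^i(U_0,\sO)=H^i(P_0,\sO)^\Gamma$, we conclude that
\begin{equation}\label{nonneg}
\text{$H^0(U_0,\sO)$ and $H^1(U_0,\sO)$ lie in degrees $\ge0$.}
\end{equation}
Let $\sE_W$ be the vector bundle on $U_0$ associated with $W$, and put $m:=\dim W$. The tautological sequence on $Y_W$ descends to an exact sequence
\begin{equation}\label{taut}
0\to\sO^m\xrightarrow{\ \psi_W\ }\sO^{2m}\to\sE_W\to0
\end{equation}
in which the entries of $\psi_W$ have degree $1$. As a module on $U_0$, the algebra $\sO_{P_0}$ is $\sO\oplus\bigoplus_W\sE_W^{\oplus\dim W}$.

\subsection{Killing the first cohomology}
We construct $\bG_m$-equivariant affine maps $U_{r+1}\to U_r$ such that every $U_r$ satisfies \eqref{nonneg} and the map $H^1(U_r,\sO)\to H^1(U_{r+1},\sO)$ is zero.

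Fix a finite cover of $U_0$ by $\bG_m$-stable affine opens and pull it back to $U_r$. Choose a homogeneous basis $(\xi_\nu)$ of $N_r:=H^1(U_r,\sO)$, and represent its members by homogeneous \v{C}ech cocycles. Let $U_{r+1}$ be the product over $U_r$ of the corresponding $\bG_a$-torsors. The $\xi_\nu$ die on $U_{r+1}$.

Over each member of the cover, $\sO_{U_{r+1}}$ is a polynomial algebra in variables $w_\nu$ of degree $\deg\xi_\nu\ge0$, and the transition maps are translations. The filtration by polynomial degree in the $w_\nu$ is therefore globally defined. It is exhaustive, with graded pieces $\sO_{U_r}\otimes\Sym^kN_r$. The groups $H^0$ and $H^1$ of these pieces lie in degrees $\ge0$. By the long exact sequences, and because cohomology commutes with filtered colimits, $U_{r+1}$ satisfies \eqref{nonneg}.

\subsection{Proof of Theorem \ref{thmC}(ii)}
Put $U:=\varprojlim U_r$ and $A:=\Gamma(U,\sO_U)$. The scheme $U$ is integral, normal and quasi-affine, and $H^1(U,\sO_U)=0$. So $A$ is a normal domain and $U$ is a quasi-compact open of $\Spec A$. Its complement $Z$ satisfies $\depth_Z\Spec A\ge3$. By \eqref{nonneg}, $A$ is graded in degrees $\ge0$, so $A_{>0}$ is a proper ideal.

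Let $P$ be the pullback of $P_0$ to $U$. As $H^1(U,\sO_U)=0$, the sequence \eqref{taut} stays exact on global sections over $U$. Hence
\[
\Gamma(P,\sO_P)\simeq A\oplus\bigoplus_W\Coker\bigl(\psi_W\colon A^{\dim W}\hookrightarrow A^{2\dim W}\bigr)^{\oplus\dim W},
\]
which has a finite free resolution of length one. If it were flat, each $\psi_W$ would stay injective modulo $A_{>0}$. But $\psi_W$ is zero modulo $A_{>0}$, because its entries have degree $1$. \qed

\end{document}
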